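\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\one}{\mathbf{1}}

\title{Boolean Message Set Groupcasting: The Capacity Region of the Combination Network and When It Is a Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groupcasting over the $K$-receiver combination network is considered when $m$ receivers are selective and the other $K-m$ demand every message. There is one message for each subset of the selective receivers. The case $m=2$ is the diamond message set, solved by Salman and Varanasi. The case $m=K$ is the complete message set, previously solved for $K\le3$. We determine the capacity region for every $m\le4$, every $K$ and all link capacities. It is the projection of an explicit polyhedron, and binary linear codes achieve it. This settles, in particular, the four-receiver network with the complete message set, and two nested messages with four public receivers. Achievability comes from an inner bound for the discrete memoryless broadcast channel. The converse shows that any submodular function can be raised, without changing its values on four given sets, to a modular function plus a multiple of one fixed matroid rank function. The range $m\le4$ is best possible: for $m=5$ we give a seven-receiver network whose capacity region is not a polytope and is not achieved by linear codes.
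\end{abstract}

\section{Introduction}

In groupcasting, a transmitter sends independent messages to prescribed groups of receivers. Romero and Varanasi \cite{RV16,RV20} described the rates achievable over the discrete memoryless (DM) broadcast channel (BC) by rate-splitting and superposition coding, using the inclusion order on those groups. They tested their inner bound on the combination network \cite{NY,SLC}, in which each subset of the receivers has its own noiseless link from the source.

Capacity results for this network have been limited to few receivers, few messages, or symmetric parameters. For the complete message set, Grokop and Tse \cite{GT} solved the case $K\le3$, and the symmetric case was solved in \cite{Tian,SLC}. Saeedi Bidokhti, Prabhakaran and Diggavi \cite{BPD} solved the problem of two nested messages when at most three receivers, called public, demand only the common message. For four or more public receivers they gave a block Markov scheme and knew of no network on which it is suboptimal. Other pairs of messages were treated in \cite{SV18}. Salman and Varanasi \cite{SV} found the capacity region for the diamond message set, which consists of the four messages demanded by all receivers except some subset of two given ones. They point out that the complete message set is open already for $K=4$.

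Apart from the symmetric ones, these problems belong to a single family. Let $m$ receivers be \emph{selective}, let the others be \emph{full}, and let there be one message for each subset of the selective receivers, demanded by that subset and by all full receivers. We call this the \emph{Boolean message set of order $m$}. The diamond message set has order two, and the complete message set has order $K$.

We show that the capacity region is a polytope for all combination networks if and only if $m\le4$. For $m\le4$, Theorem~\ref{th:cap} gives the region for any number of full receivers. At $m=4$ one new coding operation is needed, based on the cycle matroid of the complete graph on four vertices. Example~\ref{ex} shows that it cannot be omitted even for two nested messages. For $m\ge5$, Theorem~\ref{th:five} gives a network whose capacity region is not a polytope. In particular, no finite list of linear inequalities describes the capacity region for the complete message set when $K\ge7$.

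Several ingredients are borrowed. The passage from the DM BC to the combination network follows \cite{RV16,SV}. The emulation of virtual links across blocks is from \cite{BPD}, whose converse also contains an argument close to the case $m=3$ of our Lemma~\ref{lem:dom}. Chan and Grant \cite{CG08,CG12} related capacity regions of general networks to entropy functions and showed that they need not be polyhedral. The entropy inequalities behind Theorem~\ref{th:five} are due to Mat\'u\v{s} \cite{Matus} and to Kaced and Romashchenko \cite{KR}. The main new points are the case $m=4$ of Lemma~\ref{lem:dom} and a construction that needs only five selective receivers.

Section~\ref{sec:model} fixes the notation and the model. Section~\ref{sec:results} gives the inner bound and the capacity region for $m\le4$. Section~\ref{sec:five} treats $m\ge5$, and Section~\ref{sec:conc} concludes. Two lemmas are proved in the appendices.

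\section{Notation and System Model}\label{sec:model}

\subsection{Order Theory}

Let $\sP$ be the set of all subsets of $[1:m]$, including the empty set. Its members are called \emph{types}, and we write $12$ for $\{1,2\}$, and so on. A family $\sU\subseteq\sP$ is an \emph{up-set} if it contains every superset of each of its members. Write $\up S$ for the family of supersets of $S$. Every non-empty up-set contains $[1:m]$, and only $\sP$ contains the empty type.

We consider real functions of up-sets that vanish on the empty family. Such a function $h$ is \emph{submodular} if
\[
h(\sU\cup\sU')+h(\sU\cap\sU')\le h(\sU)+h(\sU').
\]
A vector $\gamma\in\mathbb R^{\sP}$, with entries of either sign, defines the \emph{modular} function $\gamma(\sU)=\sum_{S\in\sU}\gamma_S$. We use this notation for sums over any family of types. A function is \emph{entropic} if $h(\sU)=H(Z_{\sU})$ for some finite random variables $Z_S$, where $Z_{\sU}=(Z_S:S\in\sU)$. The closure $\cH$ of the set of entropic functions is a convex cone \cite{ZY}. Its members are submodular, and it contains every modular function with non-negative entries.

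One further function is needed when $m=4$. Let $G(\sU)$ be the set of two-element types in $\sU$, regarded as a graph on $[1:4]$. Let $T_i$ be the \emph{star} formed by the three edges at vertex $i$. Define
\begin{equation}\label{eq:r}
r(G)=\begin{cases}2,&G\in\{T_1,T_2,T_3,T_4\},\\ \min(|G|,3),&\text{otherwise,}\end{cases}
\qquad r(\sU)=r(G(\sU)).
\end{equation}
Assign to the edge $ij$ the vector $e_k+e_l\in\mathbb F_2^4$, where $\{i,j,k,l\}=[1:4]$. Then $r(G)$ is the rank of the vectors assigned to $G$, so $r$ is entropic. For $m\le3$ we put $r=0$.

\subsection{System Model}

A DM BC has input $X$ and outputs $Y_1,\dots,Y_K$. Receivers $1,\dots,m$ are selective, where $1\le m\le K$, and the rest are full. For $S\in\sP$, the message $M_S$ has rate $R_S$ and is demanded by the receivers in $S$ and by all full receivers. If $m=K$, we set $R_\emptyset=0$. Receiver $k$ thus demands the messages with types in
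\[
\sW_k=\begin{cases}\{S\in\sP:k\in S\},&k\le m,\\ \sP,&k>m.\end{cases}
\]
The messages are independent and uniform, and the encoder is a function of them. A rate tuple is achievable if the average error probability can be made to vanish as the blocklength $n$ grows. The capacity region is the closure of the set of achievable tuples. Logarithms are binary.

In a \emph{combination network}, each non-empty $L\subseteq[1:K]$ indexes a noiseless link of capacity $C_L\ge0$, heard by exactly the receivers in $L$. The type of this link is $L\cap[1:m]$. Let $V_S$ collect the symbols on the links of type $S$, and let
\[
c^k_S=\sum_{L:\;k\in L,\;L\cap[1:m]=S}C_L
\]
be the capacity of the links of type $S$ that receiver $k$ hears.

\section{Results}\label{sec:results}

We start with an inner bound that holds for every $m$ and every DM BC.

\begin{theorem}\label{th:inner}
Let $V_S$, $S\in\sP$, be independent finite random variables, and let $X$ be a function of them. A non-negative tuple $R$ lies in the capacity region of the DM BC if there is a function $g=h+\gamma$, with $h\in\cH$ and $\gamma$ modular, such that
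\begin{align}
R(\sU)&\le g(\sU)&&\text{for all up-sets }\sU,\label{eq:enc}\\
g(\sW_k)-g(\sU)&\le I(V_{\sW_k\setminus\sU};Y_k\mid V_{\sU})&&\text{for all $k$ and all up-sets }\sU\subseteq\sW_k.\label{eq:decBC}
\end{align}
\end{theorem}

\begin{proof}
Fix $\eta>0$ and put $d_S=\max(0,-\gamma_S)$, so that $g+d\in\cH$. We ignore rounding.

\emph{Step 1: A code with extra links.} For each $S$, give the transmitter a noiseless \emph{virtual link} of rate $d_S$ to the receivers that demand $M_S$. Give it also a \emph{side link} of rate $\eta$ to each receiver. We show that $R'=R+d$ is then achievable, using the random binning method of \cite{YAG}.

Choose variables $Z_S$ whose entropy function $h'$ satisfies
\[
g+d+\eta/4\le h'\le g+d+\eta/2
\]
on all non-empty up-sets. This is possible because the function equal to $1$ on those up-sets lies in $\cH$. Let $z$ denote a value of the i.i.d.\ sequence $Z_{\sP}^n$. For each $S$ and each value of $z_{\up S}$, draw independently a uniform message index of rate $R'_S$, a uniform virtual-link index of rate $d_S$, and an i.i.d.\ codeword $v_S^n$. For each $k$ and each value of $z_{\sW_k}$, draw a uniform side-link index of rate $\eta$.

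Suppose first that the transmitter draws $z$ at random, declares its message indices to be the messages, and sends the corresponding input and link indices. Receiver $k$ looks for a typical $\tilde z_{\sW_k}$ that matches its link indices and whose codewords are jointly typical with $Y_k^n$. For a false candidate, let $\sU\subsetneq\sW_k$ be the up-set of types $S$ with $\tilde z_{\up S}=z_{\up S}$. For a small typicality parameter $\varepsilon$, there are at most $2^{n(h'(\sW_k)-h'(\sU)+\varepsilon)}$ such candidates. Each passes the test with probability at most
\[
2^{-n\left(I(V_{\sW_k\setminus\sU};Y_k|V_{\sU})+d(\sW_k\setminus\sU)+\eta-\varepsilon\right)}.
\]
By \eqref{eq:decBC}, the error probability vanishes.

The declared messages are nearly uniform. To see this, let $P_w$ be the total probability of the typical $z$ with message tuple $w$. Its mean is $(1-o(1))2^{-nR'(\sP)}$. Grouping pairs $z,\tilde z$ by the up-set on which they agree gives
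\[
2^{2nR'(\sP)}\operatorname{Var}(P_w)\le\sum_{\sU\neq\emptyset}2^{n(R'(\sU)-h'(\sU)+\varepsilon)},
\]
which vanishes by \eqref{eq:enc}. So the expected variational distance from the uniform distribution tends to zero. We may therefore start from uniform messages and draw $z$ conditionally on them. Fixing a good codebook, and the best $z$ for each message tuple, gives the required code.

\emph{Step 2: Removing the virtual links.} Use this code in $N$ consecutive blocks. Send the type-$S$ virtual-link index of each block as the additional part, of rate $d_S$, of $M_S$ in the next block. Send the indices of the last block over the side links, and decode backwards. Adding a known uniform dither to each forwarded index keeps the messages of every block uniform, and the dithers can afterwards be fixed. For large $N$, this achieves $R$ with side links of rate $2\eta$.

\emph{Step 3: Removing the side links.} If the channel to receiver $k$ has zero capacity, then \eqref{eq:enc} and \eqref{eq:decBC} give $R(\sW_k)=0$, and that receiver can be ignored. Every other receiver can be sent its side-link data in an additional fraction $O(\eta)$ of the channel uses. Now let $\eta\to0$.
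\end{proof}

\begin{remark}
When $g$ is modular with non-negative entries, \eqref{eq:enc} expresses rate-splitting and \eqref{eq:decBC} expresses superposition decoding, as in \cite{RV16,RV20}. Negative entries correspond to the virtual links of \cite{BPD}. A non-modular $h$ allows the data decoded by different groups of receivers to be dependent.
\end{remark}

For the combination network this bound is tight. The next statement is a special form of the descriptions by entropy functions in \cite{CG12}.

\begin{corollary}\label{cor:ent}
For every $m$, the capacity region of the combination network is the set of non-negative $R$ for which some $g\in\cH$ satisfies \eqref{eq:enc} and
\begin{equation}\label{eq:dec}
g(\sW_k)-g(\sU)\le c^k(\sW_k\setminus\sU)\qquad\text{for all $k$ and all up-sets }\sU\subseteq\sW_k.
\end{equation}
\end{corollary}

\begin{proof}
With independent uniform link symbols, \eqref{eq:decBC} becomes \eqref{eq:dec}. Conversely, given a code, put $g(\sU)=\frac1nH(M_{\sU},V^n_{\sU})$. Then $g\in\cH$, and \eqref{eq:enc} holds. The pair $(M_{\sW_k},Y_k^n)$ determines $V^n_{\sW_k}$: a selective receiver hears all of $V^n_{\sW_k}$, and for a full receiver $M_{\sW_k}$ comprises all messages. By Fano's inequality,
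\[
n\bigl(g(\sW_k)-g(\sU)\bigr)\le H(Y_k^n\mid V^n_{\sU})+H(M_{\sW_k}\mid Y_k^n)\le n\,c^k(\sW_k\setminus\sU)+o(n).
\]
Since $0\le g\le R(\sP)$ and $\cH$ is closed, we can pass to a convergent subsequence.
\end{proof}

Corollary~\ref{cor:ent} is not an explicit description, because the cone $\cH$ is not known in general. Our main result removes it when $m\le4$.

\begin{theorem}\label{th:cap}
Let $m\le4$ and $K\ge m$. The capacity region of the $K$-receiver combination network for the Boolean message set of order $m$ is the set of non-negative $R$ for which there are $\gamma\in\mathbb R^{\sP}$ and $\kappa\ge0$ such that
\begin{align}
R(\sU)&\le\gamma(\sU)+\kappa\,r(\sU)&&\text{for all up-sets }\sU,\label{eq:cap1}\\
\gamma(\sW_k\setminus\sU)+\kappa\bigl(r(\sW_k)-r(\sU)\bigr)&\le c^k(\sW_k\setminus\sU)&&\text{for all $k$ and all up-sets }\sU\subseteq\sW_k.\label{eq:cap2}
\end{align}
This region is a polytope, and it is achieved by zero-error binary linear codes.
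\end{theorem}

\begin{remark}
There are at most $17$ auxiliary variables, whatever the value of $K$, and $\kappa$ plays no role when $m\le3$. Eliminating these variables leaves finitely many inequalities, linear in the rates and capacities. The case $m=2$ is the problem of \cite{SV}. The case $m=3$ contains both the three-receiver problem of \cite{GT} and the three-public-receiver problem of \cite{BPD}.
\end{remark}

Taking $m=K=4$ and dropping the empty type gives the following.

\begin{corollary}\label{cor:four}
For the four-receiver combination network with the complete message set, a non-negative tuple of $15$ rates is in the capacity region if and only if there are $15$ real numbers $\gamma_S$ and a number $\kappa\ge0$ such that
\[
R(\sU)\le\gamma(\sU)+\kappa\,r(\sU)
\]
for the $166$ up-sets other than the empty family and $\sP$, and
\[
\gamma(\sW_k\setminus\sU)+\kappa\bigl(2-r(\sU)\bigr)\le\sum_{S\in\sW_k\setminus\sU}C_S
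\]
for $k=1,\dots,4$ and the $19$ up-sets $\sU\subsetneq\sW_k$.
\end{corollary}

For $m=2$, Theorem~\ref{th:inner} also extends the capacity result of \cite{SV} to all linear deterministic BCs. In these channels, $X$ is a vector over a finite field and each $Y_k$ is a linear function of $X$. The case $R_1=R_2=0$ below was solved in \cite{SDFP}.

\begin{corollary}\label{cor:lin}
The capacity region of a linear deterministic BC for the diamond message set is the set of non-negative $R$ such that, for $X$ uniform, $k=1,2$ and all $j>2$,
\begin{align*}
R_{12}+R_k&\le H(Y_k),& R_{12}+R_1+R_2&\le H(Y_1,Y_2),\\
R(\sP)&\le H(Y_j),& R_{12}+R(\sP)&\le I(Y_1;Y_2)+H(Y_1,Y_2,Y_j).
\end{align*}
\end{corollary}

\begin{proof}
The first three bounds are cut-set bounds. For the last, add the Fano bounds $nR_{12}\le I(Y_1^n;Y_2^n)+o(n)$ and $nR(\sP)\le H(Y_1^n,Y_2^n,Y_j^n)+o(n)$. The right sides sum to $H(Y_1^n)+H(Y_2^n)+H(Y_j^n|Y_1^n,Y_2^n)+o(n)$, and the uniform input maximizes each term.

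For achievability, choose a basis in which $X=(V_{12},V_1,V_2,V_\emptyset)$ and $Y_k$ is equivalent to $(V_{12},V_k)$ for $k=1,2$. Put $d=\max(0,R_{12}-H(V_{12}))$. Apply Theorem~\ref{th:inner} with $g=\gamma$, where $\gamma_{12}=H(V_{12})+d$, $\gamma_k=H(V_k)-d$ and $\gamma(\sP)=R(\sP)$. The first line of bounds gives \eqref{eq:enc}, and \eqref{eq:decBC} is immediate for $k=1,2$. For $j>2$ and $\sU$ contained in $\sW_1$ or $\sW_2$, we have $\gamma(\sU)\ge H(V_{\sU})$, so \eqref{eq:decBC} follows from $R(\sP)\le H(Y_j)$. For $\sU=\sW_1\cup\sW_2$ it reads $R(\sP)+d\le H(Y_1,Y_2,Y_j)$, which follows from the second line.
\end{proof}

For a combination network, these are the first five families of inequalities in \cite[Theorem 2]{SV}. The sixth family there is implied by the sum of the third and the fourth.

\subsection{Proof of Achievability for Theorem \ref{th:cap}}

Conditions \eqref{eq:cap1}--\eqref{eq:cap2} are \eqref{eq:enc} and \eqref{eq:dec} for $g=\gamma+\kappa r$. Since $r$ is entropic, achievability follows from Theorem~\ref{th:inner}. It remains to find linear codes. On a combination network, Steps 2 and 3 of that proof preserve linearity and zero error, and need no dither. So we may assume that $\gamma\ge0$ and that each receiver has a side link carrying $o(n)$ bits.

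Form a binary vector space as a direct sum of the following parts:
\begin{itemize}
\item for each $S$, a space of dimension $\lfloor n\gamma_S\rfloor$, assigned to type $S$;
\item $\lfloor n\kappa\rfloor$ copies of the representation of $r$, each with its six vectors assigned to the two-element types;
\item a space of dimension $\lceil\sqrt n\rceil$, assigned to type $[1:m]$.
\end{itemize}
Let $\cE(\sU)$ be the span of everything assigned to types in $\sU$. For non-empty $\sU$, its dimension is $ng(\sU)+\sqrt n+O(1)$.

For each bit of $M_S$, and for each bit of each link of type $S$, draw an independent uniform vector from $\cE(\up S)$. For each of $2\lceil\sqrt n\rceil$ side-link bits of receiver $k$, draw one from $\cE(\sW_k)$.

A non-trivial sum of message vectors is uniform on $\cE(\sU)$, where $\sU$ is the smallest up-set containing the types involved. At most $2^{nR(\sU)}$ sums correspond to a given $\sU$. By \eqref{eq:enc} and the union bound, the message vectors are linearly independent with probability tending to one.

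Next, take a non-zero linear functional on $\cE(\sW_k)$. The types $S$ for which it vanishes on $\cE(\up S)$ form an up-set $\sU\subsetneq\sW_k$. At most $2^{\dim\cE(\sW_k)-\dim\cE(\sU)}$ functionals correspond to $\sU$. Each vanishes on all link vectors of receiver $k$ with probability at most $2^{-nc^k(\sW_k\setminus\sU)-2\sqrt n+O(1)}$. By \eqref{eq:dec}, those vectors span $\cE(\sW_k)$ with probability tending to one.

Fix a choice with both properties. The encoder selects, linearly in the messages, a functional whose values on the message vectors are the message bits. It transmits the values of this functional on the link vectors. Receiver $k$ then knows the functional on $\cE(\sW_k)$, and hence knows its messages. \qed

\subsection{The Converse Proof for Theorem \ref{th:cap}}

The converse follows from a statement about submodular functions.

\begin{lemma}\label{lem:dom}
Let $m\le4$, and let $h$ be submodular. There are a modular $\gamma$ and a number $\kappa\ge0$ such that $g=\gamma+\kappa r$ satisfies $g\ge h$, with equality at $\sW_1,\dots,\sW_m$ and at $\sP$.
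\end{lemma}

Indeed, if $R$ is in the capacity region, Corollary~\ref{cor:ent} gives a submodular function satisfying \eqref{eq:enc} and \eqref{eq:dec}. Both conditions persist when the function is raised while its values at the $\sW_k$ stay fixed. Lemma~\ref{lem:dom} therefore gives \eqref{eq:cap1}--\eqref{eq:cap2}. The region is bounded and is the projection of a polyhedron, so it is a polytope.

We prove Lemma~\ref{lem:dom} by reducing it to the following fact about graphs on four vertices, which is proved in Appendix~\ref{app:graph}. Call $w(G)$ \emph{affine} if it is a constant plus a sum of real weights of the edges of $G$.

\begin{lemma}\label{lem:graph}
Let $f$ be a submodular function on the sets of edges of the complete graph on $[1:4]$, with $f(\emptyset)$ arbitrary. There are an affine function $w$ and non-negative numbers $\kappa,x_i,z_i$ such that, for every $G$,
\begin{equation}\label{eq:graph}
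f(G)\le w(G)+\kappa\,r(G)-\sum_{i:\,G\subseteq T_i}x_i-\sum_{i:\,G\supseteq T_i}z_i,
\end{equation}
with equality at the four stars.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
The entry $\gamma_\emptyset$ affects only $g(\sP)$, and is chosen last to give equality there. So consider only non-empty up-sets $\sU\ne\sP$. On these, a constant can be absorbed into $\gamma_{[1:m]}$.

For $m\le2$, let $\gamma$ agree with $h$ on $\{[1:m]\}$ and on each $\sW_i$. The only other up-set is $\sW_1\cup\sW_2$, where submodularity gives $\gamma\ge h$.

Let $m\in\{3,4\}$. Write $\bar\imath=[1:m]\setminus\{i\}$, and let $\sH$ be the family of types with at least $m-1$ elements. Let $\sU^\circ$ be the up-set obtained from $\sU\cup\sH$ by deleting all one-element types. Put
\[
a_i=h(\sW_i\cup\sH)-h(\sW_i),\qquad a_i'=h(\sW_i\cup\sH)-h(\sW_i^\circ).
\]
If $\bar\imath\notin\sU$, then $\sU\subseteq\sW_i$. Submodularity for $\sU\cup\{\bar\imath\}$ and $\sW_i$ then gives $h(\sU)\le h(\sU\cup\{\bar\imath\})-a_i$. If $\sU\supseteq\sH$ and $\{i\}\in\sU$, submodularity for $\sU\setminus\{\{i\}\}$ and $\sW_i\cup\sH$ gives $h(\sU)\le h(\sU\setminus\{\{i\}\})+a_i'$. Applying the first step repeatedly, and then the second, we obtain
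\begin{equation}\label{eq:reduce}
h(\sU)\le h(\sU^\circ)-\sum_{i:\,\bar\imath\notin\sU}a_i+\sum_{i:\,\{i\}\in\sU}a_i',
\end{equation}
with equality at each $\sW_i$.

For $m=3$ we always have $\sU^\circ=\sH$. The right side of \eqref{eq:reduce} is then a constant plus a modular function, and we are done.

For $m=4$ we have $\sU^\circ=G\cup\sH$, where $G=G(\sU)$. Apply Lemma~\ref{lem:graph} to $f(G)=h(G\cup\sH)$. Note that $\bar\imath\notin\sU$ implies $G\subseteq T_i$, and that $\{i\}\in\sU$ implies $G\supseteq T_i$. Since $x_i,z_i\ge0$, inequalities \eqref{eq:graph} and \eqref{eq:reduce} give
\[
h(\sU)\le\kappa\,r(\sU)+w(G(\sU))-\sum_{i:\,\bar\imath\notin\sU}(a_i+x_i)+\sum_{i:\,\{i\}\in\sU}(a_i'-z_i).
\]
Equality holds at $\sW_i$, because $G(\sW_i)=T_i$. The right side is $\kappa r$ plus a constant plus a modular function.
\end{proof}

This completes the proof of Theorem~\ref{th:cap}. The term $\kappa r$ cannot be omitted from it.

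\begin{example}\label{ex}
Let $m=4$ and $K=6$, with only the two nested messages $M_{1234}$ and $M_\emptyset$. There are ten links of unit capacity, one of each type with two or three elements. Both full receivers hear the four links of three-element type. Receiver $5$ also hears the types $12,23,34$, and receiver $6$ the types $13,14,24$.

The pair $(R_{1234},R_\emptyset)=(4,3)$ is in the capacity region. Take $g=4+r$ on non-empty up-sets, so that \eqref{eq:enc} holds. Since $g(\sW_k)=c^k(\sW_k)$ for all $k$, condition \eqref{eq:dec} reads $c^k(\sU)\le g(\sU)$. A selective receiver hears three links of three-element type, and $|G|\le r(G)+1$ within a star. A full receiver hears four such links, and $|G|=r(G)$ within its path. So \eqref{eq:dec} holds.

Now suppose that $\kappa=0$. For $j=5,6$, let $\sU_j$ consist of $1234$ and the types heard by receiver $j$. Conditions \eqref{eq:cap1}--\eqref{eq:cap2} give $\gamma(\sW_i)\le6$ for $i\le4$ and $\gamma_{1234}\ge R_{1234}$. They also give $\gamma(\sU)\ge R_{1234}+R_\emptyset$ for $\sU=\sU_5$, $\sU_6$ and $\sP\setminus\{\emptyset\}$. Counting the occurrences of each type shows that
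\[
\gamma_{1234}+\gamma(\sU_5)+\gamma(\sU_6)+\gamma(\sP\setminus\{\emptyset\})=\sum_{i=1}^4\gamma(\sW_i).
\]
Hence $4R_{1234}+3R_\emptyset\le24$, which excludes $(4,3)$. The block Markov scheme of \cite{BPD} is rate-splitting and superposition coding with virtual links, and so corresponds to $\kappa=0$. It is therefore suboptimal for four public receivers.
\end{example}

\section{Five Selective Receivers}\label{sec:five}

The restriction $m\le4$ in Theorem~\ref{th:cap} is necessary.

\begin{theorem}\label{th:five}
Let $K\ge7$ and $5\le m\le K$. There is a $K$-receiver combination network with integer capacities whose capacity region for the Boolean message set of order $m$ is not a polytope and is not achieved by linear codes.
\end{theorem}

For random variables $A,B,C,D$ with entropy function $h$, define
\begin{align}
\square&=I(C;D|A)+I(C;D|B)+I(A;B)-I(C;D)\nonumber\\
&=h(AC)+h(AD)+h(BC)+h(BD)+h(C|D)\nonumber\\
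&\qquad-h(C)-h(AB)-h(ACD)-h(BCD),\label{eq:box}\\
\Delta&=I(A;C|D)+I(A;D|C)\nonumber\\
&=h(AC)+h(AD)+h(CD)+h(C|D)-h(C)-2h(ACD).\label{eq:delta}
\end{align}
Ingleton's inequality \cite{Ing} states that $\square\ge0$ when the variables are linear functions of a uniform vector over a finite field. The next lemma is a form of results in \cite{Matus,KR}. For completeness, it is proved in Appendix~\ref{app:matus}.

\begin{lemma}\label{lem:matus}
(i) For all finite $A,B,C,D$ and all integers $N\ge1$,
\[
\square+\tfrac{N-1}{2}\,\Delta+\tfrac1N H(C)\ge0.
\]
(ii) For every $\lambda\ge0$, some distribution satisfies $\square+\lambda\Delta<0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:five}]
It suffices to treat $m=5$ and $K=7$. Further receivers can be made copies of receiver $7$, and increasing $m$ only adds messages, whose rates we set to zero. The network has eight links:
\[
\begin{array}{c|cccccccc}
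\text{heard by}&1267&347&1356&2456&1&3&6&7\\\hline
\text{type}&12&34&135&245&1&3&\emptyset&\emptyset\\
\text{capacity}&10&11&2&3&1&1&2&3
\end{array}
\]
Let $\mathcal S$ be the slice of the capacity region on which $R_{1234}=9$ and the only other non-zero rates are $R_{34},R_{135},R_{245},R_\emptyset$. Write $R_+$ for the sum of these four rates, and put
\[
p=25-2R_+-2R_{135}-R_{245}-R_{34},\qquad q=19-2R_+-R_{135}.
\]

\emph{Step 1: An outer bound on $\mathcal S$.} Given a code, define
\[
A=V^n_{12},\quad B=(V_{34}^n,M_{34}),\quad C=(V^n_{135},M_{135}),\quad D=(V^n_{245},M_{245}),
\]
and let $h(\cdot)=\frac1nH(\cdot\mid M_{1234})$. We omit terms that vanish as the code rates approach a point of $\mathcal S$ and the error probability tends to zero.

Receivers $1,2,3,4$ have total capacities $13,13,14,14$. Each decodes $M_{1234}$, and they recover the pairs $AC$, $AD$, $BC$, $BD$, respectively. Receiver $5$ recovers $CD$ from links of capacities $2$ and $3$, the second of which is part of $D$. Hence
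\[
h(AC),\,h(AD)\le4,\qquad h(BC),\,h(BD),\,h(CD)\le5,\qquad h(C|D)\le2.
\]
Independence of the messages gives $h(C)\ge R_{135}$ and $h(BCD)\ge R_{135}+R_{245}+R_{34}$. Receivers $6$ and $7$ decode all messages, so $h(ACD)\ge R_+-2$ and $h(AB)\ge R_+-3$. Substitution in \eqref{eq:box}--\eqref{eq:delta} gives
\begin{equation}\label{eq:pq}
\square(h)\le p,\qquad 0\le\Delta(h)\le q.
\end{equation}
Apply Lemma~\ref{lem:matus}(i) for each value of $M_{1234}$ and average. On $\mathcal S$, this yields $q\ge0$ and $p+\frac{N-1}2q+\frac5N\ge0$ for all $N$. In particular, $q=0$ implies $p\ge0$.

If the capacity region were a polytope, $\mathcal S$ would have finitely many vertices, each with $q>0$ or $p\ge0$. There would then be a $\lambda\ge0$ such that
\begin{equation}\label{eq:lambda}
p+\lambda q\ge0\quad\text{on }\mathcal S.
\end{equation}

\emph{Step 2: Points of $\mathcal S$.} Let $h$ be a limit of entropy functions of five variables $A,B,C,D,E$, with $h(ABCDE)\le9$ and
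\begin{equation}\label{eq:eight}
\begin{aligned}
h(A|D)&=1,& h(B|D)&=2,& h(C|D)&=2,& h(D)&=3,\\
h(AC)&=4,& h(BC)&=5,& h(BE|ACD)&=2,& h(CDE|AB)&=3.
\end{aligned}
\end{equation}
We claim that the rates
\[
R_{135}=h(C),\quad R_{245}=h(D|C),\quad R_{34}=h(B|CD),\quad R_\emptyset=h(AE|BCD)
\]
give a point of $\mathcal S$. At this point $R_+=h(ABCDE)$, and \eqref{eq:eight} shows that $p=\square(h)$ and $q=\Delta(h)$.

Assign $A,B,C,D,E$ to the types $12,34,135,245,\emptyset$, respectively. Assign to type $1234$ an independent variable $Q$ of entropy $9$. This defines $g\in\cH$. An up-set containing $12$ or $34$ also contains $1234$. Condition \eqref{eq:enc} follows from the chain rule, and we check \eqref{eq:dec} as follows.
\begin{itemize}
\item For $k\le5$ we have $g(\sW_k)=c^k(\sW_k)$, so we need $c^k(\sU)\le g(\sU)$ for $\sU\subsetneq\sW_k$. Such a $\sU$ omits the type $\{k\}$, and receiver $k$ hears links of just two other types. If $\sU$ contains both, then $g(\sU)=g(\sW_k)$. If it contains one, use $9+h(A)\ge10$, $9+h(B)\ge11$, $h(C)\ge2$ or $h(D)=3$.
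\item For $k=6$, reveal $D$, then $C$, then $(A,Q)$, then $(B,E)$. The successive conditional entropies are at most $3,2,10,2$. These are the capacities of the links of types $245,135,12,\emptyset$ heard by receiver $6$. A step costs nothing if its type is in $\sU$.
\item For $k=7$, the difference $g(\sP)-g(\sU)$ is at most $3$, $9$ or $18$, according as $\sU$ contains both, one or neither of the types $12$ and $34$. For $\sU\ne\sP$, the available capacity is at least $3$, $13$ or $24$, respectively.
\end{itemize}
Corollary~\ref{cor:ent} now proves the claim.

\emph{Step 3: Embedding an arbitrary distribution.} For $I\in\{A,B,C,D,E,BC,BD,BCD\}$, let $u_I$ be the entropy function in which the variables listed in $I$ share one fair bit and the others are constant. Each $u_I$ has $\square=\Delta=0$. For $\sum_It_Iu_I$, the eight left sides in \eqref{eq:eight} are
\begin{gather*}
t_A,\qquad t_B+t_{BC},\qquad t_C+t_{BC},\qquad t_D+t_{BD}+t_{BCD},\\
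t_A+t_C+t_{BC}+t_{BCD},\qquad t_B+t_C+t_{BC}+t_{BD}+t_{BCD},\qquad t_B+t_E,\qquad t_C+t_D+t_E.
\end{gather*}
When all $t_I=1$, equations \eqref{eq:eight} hold and the total entropy is $8$. These eight linear forms are independent. Indeed, if the first seven vanish, then $t_A=t_{BCD}=0$ and $t_B=t_C=t_D=-t_{BC}=-t_{BD}=-t_E$, and the last form equals $t_B$.

Let $h_*$ be the entropy function of any $A,B,C,D$, with $E$ constant. For small $\theta>0$, we can therefore choose the $t_I$ close to $1$ so that $h=\theta h_*+\sum_It_Iu_I$ satisfies the hypotheses of Step 2. The resulting point of $\mathcal S$ has $p=\theta\,\square(h_*)$ and $q=\theta\Delta(h_*)$. By Lemma~\ref{lem:matus}(ii), this contradicts \eqref{eq:lambda}.

The same construction gives points of $\mathcal S$ with $p<0$. For linear codes, Ingleton's inequality and \eqref{eq:pq} force $p\ge0$. So linear codes do not achieve the capacity region.
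\end{proof}

\section{Conclusion}\label{sec:conc}

For Boolean message sets of order at most four, the capacity region of the combination network is given by a linear program with at most $17$ auxiliary variables, and binary linear codes achieve it. This includes the complete message set for four receivers. From order five on, the region need not be a polytope and linear codes can fail.

Two questions are not settled here. For $(m,K)=(5,5)$, $(5,6)$ and $(6,6)$, we have only the implicit description in Corollary~\ref{cor:ent}, and we do not know whether the region is always a polytope. Also, \cite{SV} asks about the diamond message set over general deterministic BCs, and Corollary~\ref{cor:lin} gives the capacity region only for linear ones.

\appendices

\section{Proof of Lemma \ref{lem:graph}}\label{app:graph}

Let $\Omega$ be the set of all six edges. Throughout, $(i,j,k,l)$ is an arbitrary ordering of $[1:4]$. After subtracting an affine function, we may assume that $f$ vanishes on the empty graph and on single edges. Submodularity then gives $f\le0$.

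\emph{Step 1: A one-parameter family.} Define $\beta_l,\tau_l\ge0$ by
\[
\beta_l-\tau_l=f(\Omega)-\sum_{v\ne l}f(T_v),\qquad\min(\beta_l,\tau_l)=0.
\]
For a real parameter $b$, put
\begin{gather*}
x_i=\beta_i-b,\qquad z_i=b-\sum_{v\ne i}\beta_v-f(T_i),\\
w(G)=\sum_v\beta_v-3b+\sum_{ij\in G}(b-\beta_k-\beta_l).
\end{gather*}
The function $\epsilon=w-f$ is supermodular, and substitution gives
\begin{equation}\label{eq:vals}
\begin{aligned}
\epsilon(\{ij\})&=x_i+x_j,&\epsilon(T_i)&=x_i+z_i,\\
\epsilon(\emptyset)&=\beta_l+x_i+x_j+x_k,&\quad\epsilon(\Omega)&=\tau_l+z_i+z_j+z_k.
\end{aligned}
\end{equation}
Define the slack
\[
s(G)=\epsilon(G)-\sum_{v:\,G\subseteq T_v}x_v-\sum_{v:\,G\supseteq T_v}z_v,
\]
and put $t=s(\Omega)$. Then $s$ vanishes on single edges and on stars, $s(\emptyset)=b$, and $z_l=\tau_l-t$ for every $l$.

\emph{Step 2: Bounds that hold for every $b$.} Since $\Omega\setminus\{kl\}=T_i\cup T_j$ and $T_i\cap T_j=\{ij\}$, supermodularity gives
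\begin{equation}\label{eq:five}
\epsilon(\Omega\setminus\{kl\})\ge z_i+z_j.
\end{equation}
Together with \eqref{eq:vals}, supermodularity also gives two rules.
\begin{itemize}
\item[(A)] If $\beta_l=0$, then $\epsilon(\{jk\})-\epsilon(\emptyset)=-x_i$. So adding $jk$ to any graph not containing it changes $\epsilon$ by at least $-x_i$.
\item[(D)] If $\tau_l=0$, then $\epsilon(\Omega\setminus\{il\})-\epsilon(\Omega)\ge-z_i$ by \eqref{eq:five}. So deleting $il$ from any graph containing it changes $\epsilon$ by at least $-z_i$.
\end{itemize}
For each $l$, at least one rule applies. Either rule yields
\begin{equation}\label{eq:three}
\epsilon(\{ij,ik\})\ge x_i,\qquad\epsilon(\{ij,ik,jk\})\ge0,\qquad\epsilon(T_i\cup\{jk\})\ge z_i.
\end{equation}
Under (A), add $ik$ to $\{ij\}$ and then add $jk$ for the first two bounds, and add $jk$ to $T_i$ for the third. Under (D), delete $il$ from $T_i$ for the first bound, and delete from $\Omega$ three or two edges at $l$ for the other two.

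For a path with three edges,
\[
\epsilon(\{ik,ij,jl\})\ge\epsilon(\{ik,ij\})+\epsilon(\{ij,jl\})-\epsilon(\{ij\})\ge0.
\]
A perfect matching is the union of two disjoint edges. A four-cycle is the intersection of $\Omega\setminus\{ij\}$ and $\Omega\setminus\{kl\}$. Hence
\begin{equation}\label{eq:two}
s(\text{matching})\ge\sum_vx_v-\epsilon(\emptyset)=-b,\qquad s(\text{four-cycle})\ge\sum_vz_v-\epsilon(\Omega)=-t.
\end{equation}
This covers all eleven graphs on four vertices, up to isomorphism. We have shown that $s\ge0$ except possibly on $\emptyset$, $\Omega$, the perfect matchings and the four-cycles.

We also need
\begin{equation}\label{eq:cross}
x_i+z_j\ge0\qquad(i\ne j).
\end{equation}
If $\beta_l=0$, add $jk$ to $\{ij,jl\}$. By (A) and \eqref{eq:three}, $x_j+z_j\ge x_j-x_i$. If $\tau_l=0$, delete $jl$ from $T_i\cup\{jl\}$. By (D) and \eqref{eq:three}, $x_i+z_i\ge z_i-z_j$. Both cases give \eqref{eq:cross}.

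\emph{Step 3: The choice of $b$ and $\kappa$.} Inspection of \eqref{eq:r} gives the two identities
\begin{align}
\one[G=\Omega]-\one[G\text{ is a four-cycle}]&=r(G)-|G|+|\{v:G\supseteq T_v\}|,\label{eq:id1}\\
\one[G=\emptyset]-\one[G\text{ is a perfect matching}]&=r(G)-3+|\{v:G\subseteq T_v\}|.\label{eq:id2}
\end{align}
Both left sides vanish on stars.

\emph{Case 1: $\beta_l=0$ for some $l$.} Take $b=0$. Then $x_v=\beta_v\ge0$ for all $v$, and $s\ge0$ on $\emptyset$ and on the matchings. Since $x_l=0$, inequality \eqref{eq:cross} gives $z_j\ge0$ for $j\ne l$. To see that $z_l\ge0$, fix $j\ne l$. If $\beta_j=0$, use \eqref{eq:cross} with $x_j=0$. Otherwise $\tau_j=0$, and $z_l=z_j+\tau_l\ge0$.

If $t>0$, then every $\tau_v=z_v+t$ is positive, so every $\beta_v$ is zero. Thus $w=0$ and $\epsilon=-f\ge0$, so $s\ge0$ on the four-cycles as well. Inequality \eqref{eq:graph} holds with $\kappa=0$.

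If $t\le0$, take $\kappa=-t$ and add $\kappa$ times \eqref{eq:id1} to $s$. By \eqref{eq:two}, the result is non-negative everywhere, and it vanishes on stars. This is \eqref{eq:graph}, with $w(G)$ replaced by $w(G)-\kappa|G|$ and $z_v$ replaced by $z_v-\kappa=\tau_v\ge0$.

\emph{Case 2: $\beta_l>0$ for all $l$.} Then every $\tau_l$ is zero, so all $z_v$ equal $-t$. Choose $b$ so that they are zero. Then $t=0$, so $s\ge0$ on $\Omega$ and on the four-cycles, and \eqref{eq:cross} gives $x_v\ge0$. Moreover $\epsilon(\Omega)=0$, and by (D) no deletion decreases $\epsilon$, so $\epsilon\ge0$.

Take $\kappa=\max(0,-b)$. By \eqref{eq:two} and $\epsilon\ge0$, we have $s\ge\kappa$ on the matchings. Adding $\kappa$ times \eqref{eq:id2} to $s$ therefore gives a non-negative function that vanishes on stars. This is \eqref{eq:graph}, with $w$ replaced by $w-3\kappa$ and $x_v$ replaced by $x_v-\kappa=\min(x_v,\beta_v)\ge0$. \qed

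\section{Proof of Lemma \ref{lem:matus}}\label{app:matus}

We use the identity
\[
\square=I(A;B)+I(C;D|B)+I(A;C|D)-I(A;C).
\]

(i) Let $A_1,A_2,\dots$ be copies of $A$, drawn conditionally on $(C,D)$, independently of one another and of $(A,B)$. Put $F=(A_1,\dots,A_k)$. Conditional independence gives $I(C;F|D)+I(D;F|C)\le k\Delta$. It also justifies the second and fourth lines of
\begin{align*}
I(A;F)&\le I(A;B)+I(A;F|B)\\
&\le I(A;B)+I(C,D;F|B)\\
&\le I(A;B)+I(C;D|B)+I(C;F|B,D)+I(D;F|B,C)\\
&\le I(A;B)+I(C;D|B)+k\Delta.
\end{align*}
Since $I(A;C)\le I(A;F)+I(A;C|F)$, we obtain
\[
\square+k\Delta+I(A_{k+1};C\mid A_1,\dots,A_k)\ge0.
\]
Average over $k=0,\dots,N-1$. By the chain rule, the last terms sum to at most $H(C)$.

(ii) Following \cite{KR}, let the binary tuple $(A,B,C,D)$ have the distribution
\[
\begin{array}{c|cccccc}
ABCD&0000&1100&0110&1001&1110&0001\\\hline
\text{probability}&\varepsilon&\varepsilon&\frac14&\frac14&\frac14-\varepsilon&\frac14-\varepsilon
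\end{array}
\]
Then $A$ and $B$ are independent and uniform. Given $B$, one of $C$ and $D$ is constant. So $\square=I(A;C|D)-I(A;C)$. The conditional probabilities of $C=1$ given $A=0$ and $A=1$ are $\frac12$ and $\frac12-2\varepsilon$, so $I(A;C)=\Theta(\varepsilon^2)$.

Given $D=1$, the variable $C$ is constant. Given $D=0$, the event $C=0$ has probability $O(\varepsilon)$, and under either value of $C$ the law of $A$ is within $O(\varepsilon)$ of uniform. Hence $I(A;C|D)=O(\varepsilon^3)$. In the same way, $I(A;D|C)=O(\varepsilon^3)$. Thus $\square+\lambda\Delta<0$ for small $\varepsilon$. \qed

\end{document}
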